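\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\dg}{{\dagger}}
\newcommand{\ddg}{{\ddagger}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}
\let\tilde\widetilde

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
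\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the Borel complexity of eventual conjugacy and of continuous orbit equivalence
of one-sided shift spaces: both are universal countable Borel equivalence relations.
For continuous orbit equivalence this happens already on a family of mixing shift spaces $\X$
with $\OO_\X\cong\OO_2$, where the relation coincides with isomorphism of the groupoids $\G_\X$,
with isomorphism of their stabilizations, and with conjugacy of the diagonals in $\OO_2$.

The gauge action changes the answer for simple algebras.
On surjective shift spaces with simple $\mathrm{C^*}$-algebra,
neither eventual conjugacy nor conjugacy is even weakly universal.
\end{abstract}

\title{$\mathrm{C^*}$-algebras, groupoids and the complexity of shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
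\keywords{Shift spaces, groupoids, $\mathrm{C^*}$-algebras, Borel reducibility}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Matsumoto and Matui~\cite{MM} classified the infinite irreducible one-sided shifts of finite type
up to continuous orbit equivalence.
Their invariant consists of the Cuntz--Krieger algebra $\OO_A$ and the integer $\det(1-A)$.
In particular, those with $\OO_A\cong\OO_2$ form exactly two classes.

For a general one-sided shift space $\X$, Brix and Carlsen~\cite{BC} use a cover $\tilde\X$,
a groupoid $\G_\X$ and its $\mathrm{C^*}$-algebra $\OO_\X$ to translate dynamical relations into algebraic ones.
Eventual conjugacy becomes gauge-equivariant isomorphism of the pairs $(\OO_\X,C(\X))$.
When the groupoids are effective, continuous orbit equivalence becomes isomorphism of these pairs.
It is natural to ask whether the translation can lead to a classification, as it did for shifts of finite type.

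Borel reducibility makes this question precise.
A countable Borel equivalence relation is \emph{universal} if every other one reduces to it.
A universal relation has no Borel complete invariants with values in a standard Borel space,
and it is neither hyperfinite nor treeable.
Clemens~\cite{Cl} proved that conjugacy of two-sided shift spaces is universal and asked about one-sided shift spaces.
Li~\cite{Li} recently showed that one-sided conjugacy is neither amenable nor treeable;
see~\cite{DKPS} for related results on two-sided shifts with specification.
It has long been known that uncountably many shift spaces can share one simple $\mathrm{C^*}$-algebra~\cite{KMW},
but this does not say how hard it is to tell them apart.

Our main result gives the exact complexity of the two relations mentioned above.

\begin{theorem*}[Theorems~\ref{thm:eventual}, \ref{thm:coe} and~\ref{thm:simple}]
\leavevmode
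\begin{enumerate}
\item[(i)] Eventual conjugacy of one-sided shift spaces is a universal countable Borel equivalence relation.
\item[(ii)] So is continuous orbit equivalence, even on a family of mixing shift spaces with $\OO_\X\cong\OO_2$.
On this family it coincides with isomorphism of the groupoids
and with diagonal-preserving stable isomorphism of the $\mathrm{C^*}$-algebras.
\item[(iii)] On the surjective shift spaces with simple $\mathrm{C^*}$-algebra,
eventual conjugacy and conjugacy are not weakly universal.
\end{enumerate}
\end{theorem*}

By (ii), the sign of the determinant has no manageable replacement for general shift spaces:
what remains to be classified after fixing the algebra $\OO_2$ is as complicated as the whole problem.
We do not settle Clemens' question for conjugacy of \emph{all} one-sided shift spaces,
cf.~Remark~\ref{rem:open}.

Section~\ref{sec:prelim} fixes notation.
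In Section~\ref{sec:basic} we prove the upper bounds and encode the points of a universal action by sparse sets of integers.
Sections~\ref{sec:eventual}, \ref{sec:coe} and~\ref{sec:simple} prove the three parts of the theorem.

The idea of storing an element of a free product next to a marker, where a local rule can multiply it, is due to Clemens.
For (i) we arrange it so that the rule survives the left boundary of a one-sided sequence.
For (ii) we add two letters which kill the $K$-theory, in the spirit of the Cuntz splice,
and which realize the multiplication by an absorption argument of Eilenberg type.
The main work is to recover the encoded point from the abstract groupoid.
Part (iii) is a counting argument related to slow entropy~\cite{KT} and to invariant percolation on trees~\cite{Ha}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$, and $\varepsilon$ for the empty word.

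\subsection{Symbolic dynamics}
A \emph{one-sided shift space} is a nonempty closed set $\X\subseteq\A^\N$, with $\A$ finite,
such that $\sigma(\X)\subseteq\X$ for the left shift $\sigma$.
Its words of length $l$ form the set $\LL_l(\X)$.
We call $\X$ \emph{surjective} if $\sigma(\X)=\X$; then $\Lambda_\X$ denotes the associated two-sided shift space.

A homeomorphism $h\colon\X\to\Y$ is a \emph{continuous orbit equivalence}
if there are continuous maps $k,l\colon\X\to\N$ with
\begin{equation}\label{eq:coe}
\sigma^{l(x)}(h(x))=\sigma^{k(x)}(h(\sigma x)),\qquad x\in\X,
\end{equation}
and likewise for $h^{-1}$.
It is an \emph{eventual conjugacy} if in both cases $k$ can be taken constant and $l=k+1$.

\subsection{Covers, groupoids and $\mathrm{C^*}$-algebras}
For $x\in\X$ let $P(x)=\{\mu\mid\mu x\in\X\}$,
and let $\PP$ be the closure of $\{P(x)\mid x\in\X\}$ in the compact space of sets of words.
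Written out, the projective limit defining the \emph{cover} in~\cite[Section 2]{BC} is
\[
\tilde\X=\big\{(x;P_0,P_1,\ldots)\in\X\times\PP^\N\ \big|\ P_k=\{\mu\mid\mu x_k\in P_{k+1}\}\text{ for all }k\big\}.
\]
The points $\iota(x)=(x;P(x),P(\sigma x),\ldots)$ are dense.
The shift $\sigma$, which deletes $x_0$ and $P_0$, is a local homeomorphism, and it is surjective if $\X$ is.
For $\xi=(x;P_0,\ldots)$ put $P(\xi)=P_0$.
If $\mu\in P(\xi)$, there is a unique point $\mu\xi$ which begins with $\mu$ and satisfies $\sigma^{|\mu|}(\mu\xi)=\xi$.

The groupoid $\G_\X$ consists of the triples $(\mu\xi,|\mu|-|\nu|,\nu\xi)$.
It is ample, Hausdorff and amenable.
Every compact open bisection is a finite disjoint union of prefix replacements $\nu\xi\mapsto\mu\xi$,
with $\xi$ ranging over a compact open set.
We write $\OO_\X=\mathrm{C^*}(\G_\X)$ and $\D_\X=C(\tilde\X)\supseteq C(\X)$, and $\gamma^\X$ for the gauge action.
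We use the following results of Brix and Carlsen.
\begin{enumerate}
\item[(BC1)] If $\tilde\X$ has no isolated points, then $\G_\X$ is effective~\cite[Proposition 2.10]{BC}.
\item[(BC2)] A $^*$-isomorphism $\OO_\X\to\OO_\Y$ which maps $C(\X)$ onto $C(\Y)$
maps $\D_\X$ onto $\D_\Y$~\cite[Theorem 3.3]{BC}.
\item[(BC3)] There is such a $^*$-isomorphism intertwining the gauge actions if and only if $\X$ and $\Y$ are eventually conjugate.
Every eventual conjugacy lifts to one of the covers~\cite[Theorem 5.3]{BC}.
\item[(BC4)] If $\G_\X$ and $\G_\Y$ are effective, every continuous orbit equivalence
induces a $^*$-isomorphism as in (BC2)~\cite[Theorem 6.10]{BC}.
\end{enumerate}
Finally, $\R$ is the full equivalence relation on $\N$, so that $\mathrm{C^*}(\R)=\K$ with diagonal $c_0$.

\subsection{Borel reducibility}
Taking all alphabets inside $\N$ and identifying a shift space with its language,
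we regard the one-sided shift spaces as a standard Borel space $\Sh$.
A Borel equivalence relation is \emph{countable} if its classes are.
A Borel map $f$ \emph{reduces} $E$ to $F$ if $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$.
It is a \emph{weak reduction} if it is countable-to-one and $x\mathrel{E}y\implies f(x)\mathrel{F}f(y)$.
A countable Borel equivalence relation is \emph{(weakly) universal} if every other one (weakly) reduces to it.
Universal relations are weakly universal.

\section{Basic constructions}\label{sec:basic}

\subsection{The upper bound}

\begin{proposition}\label{prop:countable}
Continuous orbit equivalence and eventual conjugacy are countable Borel equivalence relations on $\Sh$.
\end{proposition}

\begin{proof}
Let $h\colon\X\to\Y$ be a continuous orbit equivalence and put $T=h^{-1}\circ\sigma\circ h$.
By~\eqref{eq:coe} for $h^{-1}$, the continuous map $T$ is locally a prefix replacement,
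so it is determined by finitely many words.
Since $h(x)_n=h(T^nx)_0$, the pair $(\Y,h)$ is determined by $T$ and the locally constant map $x\mapsto h(x)_0$.
Thus each $\X$ admits only countably many pairs $(\Y,h)$.

Identify $h$ with its graph, a compact set.
Being the graph of a bijection $\X\to\Y$ is a Borel condition,
and so is~\eqref{eq:coe} for each of the countably many choices of $k$ and $l$.
Hence the triples $(\X,\Y,h)$ of either kind form a Borel set with countable sections.
Its projection to $\Sh\times\Sh$ is Borel by the Lusin--Novikov theorem~\cite[18.10]{Ke}.
\end{proof}

\subsection{A universal action and its code}
Let $\Sigma$ be a set of five letters and let $\Gamma=\langle\Sigma\mid s^2=1,\ s\in\Sigma\rangle$.
We write $\bar w\in\Gamma$ for the product of a word $w\in\Sigma^*$.
The group $\Gamma$ acts by the shift on $\Omega=(\{0,1\}^\N)^\Gamma$.
Since $\Gamma$ contains a nonabelian free group, the orbit relation $E$ of this action is universal~\cite[Section 1]{DJK}.
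Note that $\Omega$ contains a point $\omega_*$ with dense orbit,
and that the fixed-point set of each $g\in\Gamma$ has no isolated points.

Let $\beta_1,\beta_2,\ldots\colon\Omega\to\{0,1\}$ list the coordinate functions, each of them infinitely often, and put
\[
\kappa(\omega)=\{(2i+\beta_i(\omega))!\mid i\geq1\}\subseteq\N.
\]
This infinite set depends continuously on $\omega$, and its gaps tend to infinity.

\begin{lemma}\label{lem:code}
Let $\omega,\theta\in\Omega$ and $k\geq1$.
If $\dist(kn,\kappa(\theta))=o(n)$ as $n\to\infty$ in $\kappa(\omega)$, then $\theta=\omega$.
\end{lemma}

\begin{proof}
The ratio of two distinct large factorials is close to $0$ or to $\infty$.
So $k=1$, and all large elements of $\kappa(\omega)$ lie in $\kappa(\theta)$.
Then $\beta_i(\omega)=\beta_i(\theta)$ for all large $i$.
\end{proof}

\section{One-sided eventual conjugacy}\label{sec:eventual}

A two-sided conjugacy need not come from a homeomorphism of the one-sided shift spaces,
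so Clemens' theorem does not by itself apply to eventual conjugacy.
In the following shift spaces the group element is multiplied at its right end,
while the letter which tests it stays in place.

\begin{definition}
For $\omega\in\Omega$, let $\Y_\omega$ be the shift space over $\Sigma\cup\{c,e,\dg\}$ with forbidden words
\[
ss\quad(s\in\Sigma),\qquad \dg t\quad(t\neq\dg),\qquad ce^nw\dg\quad(w\in\Sigma^*,\ n\in\kappa(\bar w\omega)).
\]
\end{definition}

Every point can be preceded by $e$, so $\Y_\omega$ is surjective.
The map $\omega\mapsto\Y_\omega$ is Borel.

\begin{theorem}\label{thm:eventual}
Let $\omega,\omega'\in\Omega$, and put $\X=\Y_\omega$ and $\Y=\Y_{\omega'}$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\omega'\in\Gamma\omega$;
\item[(ii)] $\X$ and $\Y$ are eventually conjugate;
\item[(iii)] some $^*$-isomorphism $\OO_\X\to\OO_\Y$ maps $C(\X)$ onto $C(\Y)$ and intertwines $\gamma^\X$ and $\gamma^\Y$;
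\item[(iv)] $\Lambda_\X$ and $\Lambda_\Y$ are conjugate.
\end{enumerate}
In particular, eventual conjugacy is universal.
\end{theorem}

\begin{proof}
(i) $\implies$ (ii):
We may assume that $\omega'=s\omega$ with $s\in\Sigma$.
A point containing $\dg$ has the form $\lambda w\dg^\infty$,
where $w$ is the maximal word over $\Sigma$ preceding the first $\dg$.
Let $h$ send it to $\lambda w'\dg^\infty$, where $w'$ is the reduced form of $ws$, and let $h$ fix all other points.
As $\bar w'\omega'=\bar w\omega$, this is a bijection $\X\to\Y$, and its inverse has the same description.
The first $m$ letters of $h(x)$ depend only on the first $m+1$ letters of $x$, so $h$ is a homeomorphism.
If $x_1\neq\dg$, then $h(\sigma x)=\sigma(h(x))$.
If $x_1=\dg$, then $\sigma(h(\sigma x))=\dg^\infty=\sigma^2(h(x))$.
So~\eqref{eq:coe} holds with $k=1$ and $l=2$.

The equivalence (ii) $\iff$ (iii) is (BC3).

(ii) $\implies$ (iv):
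If $h$ is an eventual conjugacy and $k$ is large,
then $\sigma^k\circ h$ and $\sigma^k\circ h^{-1}$ commute with the shift, and both of their composites equal $\sigma^{2k}$.
They therefore induce conjugacies of the two-sided shift spaces.

(iv) $\implies$ (i):
A conjugacy $H$ sends ${}^\infty e^\infty$ to ${}^\infty t^\infty$ for some letter $t\notin\Sigma$.
Hence there are one-way infinite sequences $\lambda$ and $\rho$ with
\[
H({}^\infty e\,c\,e^\infty)=\lambda\,t^\infty,\qquad H({}^\infty e\,\dg^\infty)={}^\infty t\,\rho.
\]
For some $j\in\Z$ and all large $n$, the block maps of $H$ and $H^{-1}$ carry the sequences
${}^\infty e\,c\,e^n\dg^\infty$ and $\lambda t^{n+j}\rho$ to each other.
Let $n\in\kappa(\omega)$ be large.
The first sequence is not in $\Lambda_\X$, so the second contains a forbidden word of $\Y$.
This word begins in $\lambda$ and ends in $\rho$.
It follows that $t=e$, that $\lambda$ ends with $ce^i$ and that $\rho$ begins with $e^{i'}w\dg$,
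where $i$, $i'$ and $w\in\Sigma^*$ do not depend on $n$, and that $n+j+i+i'\in\kappa(\bar w\omega')$.
Lemma~\ref{lem:code} gives $\omega=\bar w\omega'$.

The last statement follows from Proposition~\ref{prop:countable} and the universality of $E$.
\end{proof}

\section{Continuous orbit equivalence}\label{sec:coe}

The algebras of the previous section have many ideals.
We now construct a family whose algebras are all isomorphic to $\OO_2$,
and we show that the groupoid alone remembers the orbit of $\omega$ (Theorem~\ref{thm:coe}).

The alphabet is $\Sigma\cup\{a,b,c,e,\#,\dg,\ddg\}$.
The letters $a$ and $b$ are called \emph{mute}.
Deleting them from a word or sequence $\mu$ gives $\mu^\circ$.

\begin{definition}
For $\omega\in\Omega$, let $\X_\omega$ be the shift space whose forbidden words are
\begin{enumerate}
\item[(F1)] $at$, where $t$ is not mute;
\item[(F2)] all $\mu$ with $\mu^\circ=ce^nw\dg$, where $w\in\Sigma^*$ and $n\in\kappa(\bar w\omega)$;
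\item[(F3)] all $\mu$ with $\mu^\circ=ce^nw\ddg$, where $w\in\Sigma^*$ and $n\in\kappa(\bar w\omega_*)$.
\end{enumerate}
\end{definition}

Again $\omega\mapsto\X_\omega$ is Borel.
If $\mu$ contains no forbidden word and $x\in\X_\omega$, then $\mu\,b\#\,x\in\X_\omega$.
So $\X_\omega$ is surjective and mixing.

\subsection{The orbit equivalences}

\begin{lemma}\label{lem:swindle}
For $s\in\Sigma$, the shift spaces $\X_\omega$ and $\X_{s\omega}$ are continuously orbit equivalent.
\end{lemma}

\begin{proof}
Call a word over $\Sigma\cup\{a,b\}$ a \emph{stack} if it avoids (F1) and does not end with $a$.
Every stack has exactly one of the following four forms:
a stack $v$ not ending with $bs$; the word $v\,bs$ for such a $v$; a word $v'abs$; a word $v'bsbs$.
In the last two cases $v'$ is any word over $\Sigma\cup\{a,b\}$ avoiding (F1).
So the rules
\[
v\longleftrightarrow v\,bs,\qquad v'abs\longleftrightarrow v'bsbs
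\]
define an involution of the set of stacks.
It reads and changes at most the last four letters,
and it multiplies the product of the nonmute letters on the right by $s$.

In a point of $\X_\omega$, the maximal word over $\Sigma\cup\{a,b\}$ preceding an occurrence of $\dg$ is a stack.
Let $h$ apply the involution to all these stacks.
This creates no word (F1) or (F3), and it matches the condition (F2) for $\omega$ with the condition (F2) for $s\omega$.
So $h$ is a bijection $\X_\omega\to\X_{s\omega}$ whose inverse has the same description.
It is continuous, because each replacement is local and shortens the sequence by at most two letters.

If $\dg$ does not occur in $x_{[0,5)}$, then $h(x)=x_0h(\sigma x)$.
Otherwise $x=\mu\dg y$ with $|\mu|\leq4$,
and both $h(x)$ and $h(\sigma x)$ consist of a word depending only on $\mu$, followed by $h(y)$.
Hence~\eqref{eq:coe} holds with locally constant $k$ and $l$.
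\end{proof}

\subsection{The cover}
Fix $\X=\X_\omega$.
For $\xi\in\tilde\X$, let $\delta(\xi)=1$ if $a\in P(\xi)$ and $\delta(\xi)=0$ otherwise.
Thus $\delta(\xi)=1$ exactly when $\xi$ begins with a mute letter.
The \emph{memory} of $\xi$ is
\[
O(\xi)=\{(n,w)\in\N\times\Sigma^*\mid ce^nw\notin P(\xi)\}.
\]
A word $\mu$ lies in $P(\xi)$ if and only if it contains no forbidden word,
it does not end with $a$ unless $\delta(\xi)=1$,
and $\mu^\circ$ does not end with $ce^nw$ for any $(n,w)\in O(\xi)$.
This is clear for $\xi=\iota(x)$ and passes to limits.

Let $\M$ be the compact space of memories.
Each memory $O(\iota(x))$ occurs with both values of $\delta$.
Indeed, we may prepend $b$ to $x$, and we may delete its initial mute letters;
if $x$ has only mute letters, its memory is empty, like that of $\#^\infty$.
Consequently $(\delta,O)$ identifies $\PP$ with $\{0,1\}\times\M$.

For $\theta\in\Omega$ put $O_\theta=\{(n,w)\mid n\in\kappa(\bar w\theta)\}$.
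We identify a set $A\subseteq\N$ with $A\times\{\varepsilon\}$ and write $A-i=\{n\in\N\mid n+i\in A\}$.

\begin{lemma}\label{lem:memory}
All the sets $O_\theta$ and $\kappa(\theta)-i$, with $\theta\in\Omega$ and $i\geq1$, are memories.
Every other memory is a set $A\subseteq\N$ with at most one element.
Prepending a letter, when this is possible, changes the memory as follows:
\[
\begin{array}{c|cccccc}
 & a,b & s\in\Sigma & e & \dg & \ddg & c,\#\\ \hline
O_\theta & O_\theta & O_{s\theta} & \kappa(\theta)-1 & O_\omega & O_{\omega_*} & \emptyset\\
A\subseteq\N & A & \emptyset & A-1 & O_\omega & O_{\omega_*} & \emptyset
\end{array}
\]
\end{lemma}

\begin{proof}
If $x^\circ$ begins with $e^iw\dg$, the memory of $\iota(x)$ is $O_{\bar w\omega}$ for $i=0$
and $\kappa(\bar w\omega)-i$ for $i\geq1$.
The same holds with $\ddg$ and $\omega_*$.
In all other cases the memory is empty.
Now take the closure.
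For fixed $i$ we obtain all $\theta\in\Omega$, since $\Gamma\omega_*$ is dense and $\Omega$ is compact.
A limit with $i\to\infty$ has at most one element, since the gaps between factorials tend to infinity.
The table follows from the description of $P(\xi)$ above.
\end{proof}

\subsection{The $\mathrm{C^*}$-algebra}

\begin{proposition}\label{prop:O2}
For $\X=\X_\omega$, the groupoid $\G_\X$ is minimal and effective, and $\OO_\X\cong\OO_2$.
\end{proposition}

\begin{proof}
We first show that every nonempty open set $U\subseteq\tilde\X$ contains $\nu\tilde\X$
for some word $\nu$ which can be prepended to all points.
We may assume that $U$ consists of the points which agree with some $\iota(x)$
in the first $k$ letters and in the words of length at most $l$ of $P_k$.
Choose $n>k$ so large that $\mu x_{[k,n)}$ contains a forbidden word
whenever $|\mu|\leq l$ and $\mu\notin P(\sigma^kx)$.
Then $\nu=x_{[0,n)}b\#$ has the required property.

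It follows that $\tilde\X$ has no isolated points and that $\G_\X$ is minimal and locally contracting.
It is effective by (BC1).
So $\OO_\X$ is simple~\cite[Theorem 5.1]{BCFS} and purely infinite~\cite[Proposition 2.4]{AD}.
As $\G_\X$ is amenable, $\OO_\X$ is nuclear and satisfies the UCT~\cite{Tu}.
By the Kirchberg--Phillips theorem~\cite{Ph}, it remains to see that $K_*(\OO_\X)=0$.

These groups are the cokernel and the kernel of $1-L$ on $C(\tilde\X,\Z)$,
where $Lf(\xi)=\sum_{\sigma\eta=\xi}f(\eta)$~\cite[Section 6]{FKPS}.
The operator $L$ preserves the subgroup $C(\PP,\Z)$ of functions of $P(\xi)$.
Every $f$ depends only on $x_{[0,k)}$ and $P_k$ for some $k$, and then $L^kf\in C(\PP,\Z)$.
So $1-L$ is bijective on the quotient, and we need only consider $C(\PP,\Z)$.

Write an element of this group as a pair $(f_0,f_1)$ of functions on $\M$, according to the value of $\delta$.
The nonmute letters contribute to $Lf$ a term $L_0f_0$ which does not depend on $\delta$.
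The letter $b$ contributes $f_1$, and so does $a$ when $\delta=1$.
Therefore
\[
(1-L)(f_0,f_1)=(f_0-L_0f_0-f_1,\ -L_0f_0-f_1).
\]
This map is bijective: the difference of the two components is $f_0$, and the second then determines $f_1$.
\end{proof}

\subsection{Recovering the orbit from the groupoid}
Call a point \emph{solitary} if it carries a nontrivial isotropy element which is isolated in $\Iso(\G_\X)$.
This property is constant on orbits and is unaffected by reduction to an open set.
If $u$ is a nonempty word and $u\zeta=\zeta$,
then $(\zeta,|u|,\zeta)$ is isolated in $\Iso(\G_\X)$ exactly when $\zeta$ is isolated among the solutions of $u\zeta'=\zeta'$.
Every solitary orbit contains such a $\zeta$.
The solutions of $u\zeta'=\zeta'$ are parametrized homeomorphically by their memories.
By Lemma~\ref{lem:memory}, there is only one solution for $u=e$ and only one for $u=\#$.
So $\iota(e^\infty)$ and $\iota(\#^\infty)$ are solitary.

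\begin{lemma}\label{lem:periodic}
Let $\X=\X_\omega$, let $u$ be a nonempty word, and let $\zeta$ be an isolated solution of $u\zeta=\zeta$.
\begin{enumerate}
\item[(i)] Either $P$ is constant near $\zeta$, or $u^\circ=e^k$ with $k\geq1$ and $O(\zeta)=\emptyset$.
\item[(ii)] Every infinite memory on the orbit of $\zeta$ has the form $O_\theta$ or $\kappa(\theta)-i$
with $\theta\in\Gamma\omega\cup\Gamma\omega_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\M_0$ consist of the finite memories and those described in (ii).
This set is closed under prepending, and every point in the orbit of $\zeta$ has the form $\mu\zeta$.
So for (ii) it suffices to show that $O(\zeta)\in\M_0$.
As $\delta$ is locally constant, we may replace $P$ by $O$ in (i).
There are four cases.

Suppose that $u$ contains one of $c,\#,\dg,\ddg$, or that it contains both $e$ and a letter of $\Sigma$.
Then $(u^2)^\circ$ contains one of these four letters or a factor $se$.
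By the table, prepending $u^2$ always produces the same element of $\M_0$.
All points near $\zeta$ begin with $u^2$, so both claims hold.

Suppose that $u^\circ$ is a nonempty word over $\Sigma$, with product $g$.
The memories of the solutions are $\emptyset$ and the sets $O_\theta$ with $g\theta=\theta$.
None of the latter is isolated, so $O(\zeta)=\emptyset$.
The compact set $\{O_\theta\mid\theta\in\Omega\}$ does not contain $\emptyset$.
Hence every point near $\zeta$ has the form $u\zeta'$ with $O(\zeta')\subseteq\N$, and so has empty memory.

Suppose that $u^\circ$ is empty.
Every memory gives a solution, so $O(\zeta)$ is isolated in $\M$.
It is finite, since no $O_\theta$ or $\kappa(\theta)-i$ is isolated.

Finally, if $u^\circ=e^k$ with $k\geq1$, then $O(\zeta)$ is a set $A\subseteq\N$ with $A=A-k$.
The only such memory is $\emptyset$.
\end{proof}

The next proof follows a backward orbit which stays near $\iota(e^\infty)$ except at the times in $\kappa(\omega)$.
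We show that its image under an isomorphism must read these times from a single memory.

\begin{proposition}\label{prop:recover}
Suppose that $\G_{\X_\omega}$ is isomorphic to the reduction of $\G_{\X_{\omega'}}$ to an open set.
Then $\omega\in\Gamma\omega'\cup\Gamma\omega_*$.
\end{proposition}

\begin{proof}
Let $\psi$ be the restriction of the isomorphism to the unit space.
Put $\xi_m=\iota(e^m\dg\#^\infty)$ and $\xi_\infty=\iota(e^\infty)$.
For $m\geq1$ we have $O(\xi_m)=\kappa(\omega)-m$.
So along any sequence of indices,
\begin{equation}\label{eq:converge}
\xi_m\to\xi_\infty\iff\dist(m,\kappa(\omega))\to\infty.
\end{equation}

The image of the bisection $\{(e\xi,1,\xi)\mid\xi\in\tilde\X_\omega\}$ is a finite union of prefix replacements,
whose words have length at most some $C$.
Let $\nu\zeta\mapsto\mu\zeta$ be the one which applies at $\psi(\xi_\infty)$.
On a neighborhood $W$ of $\xi_\infty$ we then have
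\[
\psi(\xi)=\nu\,\zeta(\xi),\qquad \psi(e\xi)=\mu\,\zeta(\xi),
\]
where $\xi\mapsto\zeta(\xi)$ is a homeomorphism onto a neighborhood of $\zeta_\infty=\zeta(\xi_\infty)$.
The element $(\xi_\infty,1,\xi_\infty)$ is nontrivial and isolated in the isotropy.
So $|\mu|\neq|\nu|$, the longer of the two words is the shorter followed by a word $u$,
and $\zeta_\infty$ is an isolated solution of $u\zeta=\zeta$.

\smallskip
\emph{Claim 1. We have $\mu=\nu u$.}
Let $d_m$ be the change of length in the replacement taking $\psi(\xi_m)$ to $\psi(\xi_{m+1})$.
Inductively, $\psi(\xi_m)=\lambda_m\sigma^{j_m}(\psi(\xi_0))$ for words $\lambda_m$ with
\[
|\lambda_{m+1}|\leq\max\{|\lambda_m|+d_m,\ C\}.
\]
Suppose that $\nu=\mu u$.
By~\eqref{eq:converge}, $d_m=-|u|$ except within a bounded distance of $\kappa(\omega)$, where $d_m\leq C$.
The gaps of $\kappa(\omega)$ tend to infinity, so $|\lambda_m|$ is bounded.
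The point $\psi(\xi_0)$ has nontrivial isotropy and hence only finitely many shifts.
Thus the points $\psi(\xi_m)$ form a finite set, contradicting the injectivity of $\psi$.

\smallskip
\emph{Claim 2. We have $u^\circ=e^k$ for some $k\geq1$, and $O(\zeta_\infty)=\emptyset$.}
Otherwise $P$ is constant near $\zeta_\infty$, by Lemma~\ref{lem:periodic}(i).
The sets
\[
N_j=\{u^j\zeta\mid P(\zeta)=P(\zeta_\infty)\}
\]
then form a decreasing neighborhood basis at $\zeta_\infty$, and $uN_j=N_{j+1}$.
Choose $j$ with $N_j\subseteq\zeta(W)$.
Some $\psi(\xi_m)$ lies in $\nu N_j$, and then $\psi(\xi_{m+i})\in\nu N_{j+i}$ for all $i$.
So the whole sequence $(\xi_m)$ converges to $\xi_\infty$, contrary to~\eqref{eq:converge}.

\smallskip
Shrink $W$ so that every point of $\zeta(W)$ begins with $u$ and has memory contained in $\{k,k+1,\ldots\}$.
Choose $r$ such that $\xi_m\in W$ whenever $\dist(m,\kappa(\omega))\geq r$.
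For these $m$, put $\zeta_m=\zeta(\xi_m)$ and $A_m=O(\zeta_m)$.
Whenever both sides are defined,
\begin{equation}\label{eq:run}
\zeta_{m+1}=u\zeta_m,\qquad A_m=\{i+k\mid i\in A_{m+1}\}.
\end{equation}
From now on $n$ denotes a large element of $\kappa(\omega)$, and $n^+$ the next one.
We set $\min\emptyset=\infty$.

\smallskip
\emph{Claim 3. The numbers $\min A_{n-r}$ are bounded, and $\min A_{n+r}=k(n^+-n)+O(1)$.}
Suppose that $\min A_{n-r}\to\infty$ along a subsequence.
For each fixed $i$, equation~\eqref{eq:run} gives $\zeta_{n-r}=u^i\zeta_{n-r-i}$ and $A_{n-r-i}\to\emptyset$.
Hence $\zeta_{n-r}\to\zeta_\infty$, contrary to~\eqref{eq:converge}.
The second statement follows from the first, applied to $n^+$, and from~\eqref{eq:run}.

\smallskip
The passage from $\psi(\xi_{n-r})$ to $\psi(\xi_{n+r})$ consists of $2r$ prefix replacements.
So there are a fixed $j$ and words $\tau_n$ of bounded length with
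\[
\zeta_{n+r}=\tau_n\,\sigma^{j|u|}(\zeta_{n-r})=\tau_n\,\zeta_{n-r-j}.
\]
If $\tau_n^\circ$ contains a letter other than $e$,
the table shows that $A_{n+r}$ is empty or equal to $\kappa(\theta)-i$ for some $\theta$ and some $i\leq|\tau_n|$.
The minima of the latter sets are bounded independently of $\theta$ and $n$.
By Claim 3, $\tau_n^\circ$ is therefore a power of $e$ for all large $n$.

Fix a large $m_0$ for which $A_{m_0}$ is defined.
Since $\kappa(\omega)$ has density zero, we have shown that
\[
A_{n-r}=A_{m_0}-i_n,\qquad i_n=kn+o(n).
\]
By Claim 3, $A_{m_0}$ contains an element $kn+o(n)$ for every large $n\in\kappa(\omega)$.
In particular, it is infinite.
The point $\zeta_{m_0}$ lies in the orbit of the solitary point $\psi(\iota(\#^\infty))$.
Lemma~\ref{lem:periodic}(ii) therefore gives $A_{m_0}=\kappa(\theta)-i$ with $\theta\in\Gamma\omega'\cup\Gamma\omega_*$,
and Lemma~\ref{lem:code} gives $\theta=\omega$.
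\end{proof}

\begin{theorem}\label{thm:coe}
Let $\omega,\omega'\in\Omega$, and put $\X=\X_\omega$ and $\Y=\X_{\omega'}$.
Then $\OO_\X\cong\OO_\Y\cong\OO_2$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega'\in\Gamma\omega$;
\item[(ii)] $\X$ and $\Y$ are continuously orbit equivalent;
\item[(iii)] some $^*$-isomorphism $\OO_\X\to\OO_\Y$ maps $C(\X)$ onto $C(\Y)$;
\item[(iv)] some $^*$-isomorphism $\OO_\X\to\OO_\Y$ maps $\D_\X$ onto $\D_\Y$;
\item[(v)] $\G_\X\cong\G_\Y$;
\item[(vi)] some $^*$-isomorphism $\OO_\X\otimes\K\to\OO_\Y\otimes\K$ maps $\D_\X\otimes c_0$ onto $\D_\Y\otimes c_0$;
\item[(vii)] $\G_\X\times\R\cong\G_\Y\times\R$.
\end{enumerate}
In particular, continuous orbit equivalence is universal,
and every countable Borel equivalence relation reduces to each of the relations in (iii)--(vii).
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:O2}, which also shows that the groupoids are effective.
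The implication (i) $\implies$ (ii) follows from Lemma~\ref{lem:swindle}.
The implications (ii) $\implies$ (iii) $\implies$ (iv) are (BC4) and (BC2).
Renault's reconstruction theorem~\cite[Proposition 4.13]{Re} gives (iv) $\implies$ (v) and (vi) $\implies$ (vii),
and (v) $\implies$ (vi) is clear.

(vii) $\implies$ (i):
The sets $c^i\#\,\tilde\Y$, $i\in\N$, are open and disjoint.
So $(\xi,i)\mapsto c^i\#\xi$ induces an isomorphism of $\G_\Y\times\R$ onto the reduction of $\G_\Y$ to an open set.
Hence $\G_\X$ is isomorphic to such a reduction,
and $\omega\in\Gamma\omega'\cup\Gamma\omega_*$ by Proposition~\ref{prop:recover}.
By symmetry, $\omega'\in\Gamma\omega\cup\Gamma\omega_*$.
In every case $\omega$ and $\omega'$ lie in the same orbit.
\end{proof}

\section{Simple $\mathrm{C^*}$-algebras and the gauge action}\label{sec:simple}

One might hope to combine Theorems~\ref{thm:eventual} and~\ref{thm:coe} in a single family.
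We show that this is impossible.
Let $\Sh_0$ be the class of surjective shift spaces $\X$ for which $\OO_\X$ is simple.
The reason is that, within $\Sh_0$, a few sample points reveal the short words
of exponentially many eventually conjugate shift spaces at once.

Call a probability measure on $\tilde\X$ \emph{tail invariant}
if it is invariant under all replacements $\nu\xi\mapsto\mu\xi$ with $|\mu|=|\nu|$.
For surjective $\X$, any weak$^*$ limit point of the uniform measures on $\sigma^{-k}(\xi)$ is tail invariant.
An eventual conjugacy of covers preserves the relation ``$\sigma^k\xi=\sigma^k\eta$ for some $k$'',
so it carries tail invariant measures to tail invariant measures.

We say that $\X$ is \emph{$(l,D)$-dense} if for all $\mu\in\LL_l(\X)$ and $x\in\X$
there is $x'\in\X$ with $\sigma^Dx'=\sigma^Dx$ in which $\mu$ occurs at a position at most $D$.

\begin{lemma}\label{lem:dense}
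Let $\X\in\Sh_0$ and $l\in\N$.
Then $\X$ is $(l,D)$-dense for all large $D$.
Whenever it is $(l,D)$-dense and $\mu\in\LL_l(\X)$,
every tail invariant measure gives mass at least $|\A|^{-D}$
to the set of points in which $\mu$ occurs at a position at most $D$.
\end{lemma}

\begin{proof}
The groupoid $\G_\X$ is minimal~\cite[Theorem 5.1]{BCFS}.
By compactness there is $D_0$ with the following property:
for all $\xi$ and $\mu\in\LL_l(\X)$ there are $i,j\leq D_0$ and a point $\eta$ beginning with $\mu$
such that $\sigma^i\eta=\sigma^j(\sigma^{D_0}\xi)$.
Choose $\xi'$ with $\sigma^{j+D_0-i}\xi'=\eta$.
Then $\sigma^{2D_0}\xi'=\sigma^{2D_0}\xi$, and $\mu$ occurs in $\xi'$ at a position at most $2D_0$.
This proves the first statement.

The condition defining $(l,D)$-density is clopen on $\tilde\X$ and holds on the dense set $\iota(\X)$.
So the set in the second statement meets every fiber of $\sigma^D$ on $\tilde\X$.
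These fibers have at most $|\A|^D$ points, and a tail invariant measure is conditionally uniform on them.
\end{proof}

Let $\mathbb P$ be the uniform product measure on $\Omega$.
The next lemma is a standard form of the percolation argument in~\cite{Ha}.

\begin{lemma}\label{lem:core}
If $\mathbb P(G)>9/10$, then $G$ has a subset $G_\infty$ of positive measure
such that every $\omega\in G_\infty$ satisfies $s\omega\in G_\infty$ for at least three $s\in\Sigma$.
\end{lemma}

\begin{proof}
Put $d(H)=\sum_{s\in\Sigma}\mathbb P(H\cap sH)$, so that $d(G)>4$.
Let $G_0=G$, and obtain $G_{i+1}$ from $G_i$ by deleting all $\omega$ with $s\omega\in G_i$ for at most two letters $s$.
Then $d(G_i)-d(G_{i+1})\leq4\,\mathbb P(G_i\setminus G_{i+1})$.
So $G_\infty=\bigcap_iG_i$ satisfies $d(G_\infty)>0$, and it has the stated property.
\end{proof}

\begin{theorem}\label{thm:simple}
There is no weak reduction of $E$ to eventual conjugacy, and hence none to conjugacy, with values in $\Sh_0$.
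\end{theorem}

\begin{proof}
Suppose that $f\colon\Omega\to\Sh_0$ is one.
By the Lusin--Novikov theorem there is a Borel map $q\colon\Omega\to\N$ such that $(f,q)$ is injective.

An eventual conjugacy $h$ with constant $k$ satisfies $h(x)_{k+i}=h(\sigma^ix)_k$.
It is therefore given by a \emph{rule}: a finite table computing $h(x)_{[0,k]}$ from an initial word of $x$.
Enumerate all rules.
For $\omega\in\Omega$ and $s\in\Sigma$, select the first rule which defines an eventual conjugacy $f(\omega)\to f(s\omega)$.

We choose constants in the following order, so that each condition fails with probability at most $1/40$.
\begin{enumerate}
\item Choose $R$ such that $q(\omega)<R$, the alphabet of $f(\omega)$ lies in $\{0,\ldots,R-1\}$,
and the five selected rules are among the first $R$.
\item Fix $p$ with $2^p>10R^2$.
Choose $l$ and a function $F$ such that $F(\LL_l(f(\omega)),q(\omega))$ equals the first $p$ bits of $\omega(1)$.
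This is possible by martingale convergence, since $(f,q)$ generates the Borel $\sigma$-algebra.
\item Choose $D$ such that $f(\omega)$ is $(l,D)$-dense, using Lemma~\ref{lem:dense}.
This condition is coanalytic, hence measurable.
\end{enumerate}
Let $G$ be the set where all three hold, and let $G_\infty$ be as in Lemma~\ref{lem:core}.

Fix $n\geq1$ and $\omega\in G_\infty$.
The Cayley tree of $\Gamma$, with edges $\{g,sg\}$, contains a complete binary subtree $T$ of depth $n$,
rooted at $1$, such that $T\omega\subseteq G$.
It has $N=2^{n+1}-1$ vertices.
Composing the selected rules along $T$ gives eventual conjugacies $h_g\colon f(\omega)\to f(g\omega)$ for $g\in T$.

Draw $M$ independent points from a tail invariant measure on the cover of $f(\omega)$,
and let $x^1,\ldots,x^M$ be their images in $f(\omega)$.
Let $g\in T$ and $\mu\in\LL_l(f(g\omega))$.
By (BC3) and Lemma~\ref{lem:dense}, the probability that $\mu$ occurs at a position at most $D$
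in none of the points $h_g(x^i)$ is at most $(1-R^{-D})^M$.
There are at most $NR^l$ pairs $(g,\mu)$.
So for some $M=O(n)$ we can choose the points such that, for every $g\in T$,
the set $\LL_l(f(g\omega))$ consists exactly of the words of length $l$
occurring at positions at most $D$ in $h_g(x^1),\ldots,h_g(x^M)$.
These words are determined by the rules along $T$ and the first $O(n)$ letters of each $x^i$.
The implied constants do not depend on $\omega$ or $n$.

Consequently, the first $p$ bits of $(g\omega)(1)=\omega(g^{-1})$, for all $g\in T$, are determined by
\begin{itemize}
\item the tree $T$, for which there are at most $10^N$ choices;
\item the rules along $T$ and the values $q(g\omega)$, for which there are at most $R^{2N}$ choices; and
\item $O(n^2)$ letters.
\end{itemize}
Each choice of these data prescribes $pN$ independent bits of $\omega$.
Hence
\[
\mathbb P(G_\infty)\leq\big(10R^22^{-p}\big)^N R^{O(n^2)}.
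\]
The right-hand side tends to $0$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{corollary}
Continuous orbit equivalence and eventual conjugacy are Borel reducible to each other on $\Sh$.
On $\Sh_0$, the former does not even weakly reduce to the latter.
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop:countable} and Theorems~\ref{thm:eventual} and~\ref{thm:coe}.
The second follows from Theorems~\ref{thm:coe} and~\ref{thm:simple}, since $\X_\omega\in\Sh_0$.
\end{proof}

\begin{remark}\label{rem:open}
The homeomorphism in the proof of Theorem~\ref{thm:eventual} reads the letter to the left of $\dg$,
so it is not a conjugacy.
We do not know whether conjugacy is universal on $\Sh$.
By Theorem~\ref{thm:simple}, a reduction proving this could not take all its values in $\Sh_0$.
\end{remark}

\end{document}
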